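# Heavy-quark dominance for all orbital excitations and the corrected 1P-, 2P- and 1F-wave fine structures of the Σ_c

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Yu, Wang and Gu recently extended the Σ_c spectrum of the relativized quark model to the 2P and 1F waves, using a basis truncated by assuming heavy-quark dominance. This work improves both the foundation of that spectrum and its fine structure. For a static heavy quark, semirelativistic light quarks and a wide class of local central potentials, the lowest level of every orbital angular momentum L is proved to be a single multiplet with the quantum numbers of the λ-mode. The proof needs no truncation, and the result persists at large finite mass. Exact relations between the diagonal and off-diagonal spin-dependent matrix elements are then derived for all λ-mode groups. They show that the published matrices omit the diagonal three-body spin-orbit term and contain a sign error and inconsistent tensor elements. The twenty negative-parity levels are re-evaluated from the published radial integrals, under stated approximations. They move by up to 25 MeV. The spread of the λ-dominated 1P and 2P levels falls from 104 and 71 MeV to about 62 and 46 MeV, their strong 1/2⁻ mixing disappears, and the 1F doublets are inverted.

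## I. Introduction

The spectroscopy of charmed baryons now reaches well beyond the first orbital excitation. In the decay B⁻ → Λ_c⁺p̄π⁻, the LHCb collaboration has found the Σ_c(2900)⁰ and Σ_c(3200)⁰ in addition to the Σ_c(2800)⁰ [1]. Their spins and parities are undetermined, so their interpretation depends on calculated fine structures.

A standard theoretical framework is the relativized quark model (RQM) [2,3]. Weng, Deng and Zhu refitted it and solved it numerically in a large oscillator basis [4]. Li *et al.* developed a Gaussian-expansion treatment that includes the tensor and three-body spin-orbit terms [5–7]. Their latest paper [8], called LYWG below, gives the 1P-, 2P- and 1F-wave Σ_c levels with a term-by-term table of the mixing elements. It also finds that different nL-wave groups nearly decouple.

LYWG choose their basis by heavy-quark dominance (HQD) [9], which favors the λ-mode as the lowest orbital excitation. This ordering is known exactly for harmonic forces [10] and numerically for particular potentials and small L [9,11]. Earlier work on level ordering in baryons is reviewed in Ref. [12]. I know of no nonperturbative proof of HQD for anharmonic forces. The present work gives one for all L, and then corrects the fine structure.

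Section II contains the theorems and their proofs. Section III applies them to the matrix elements, the decoupling, the fine structures and the LHCb states. Section IV summarizes the results and their limits. All numbers were obtained by hand from published tables and parameters.

## II. The calculation strategy

The light quarks have mass m and positions $\mathbf r_1,\mathbf r_2$, measured from the heavy quark of mass M. The Jacobi coordinates are $\boldsymbol\rho=\mathbf r_1-\mathbf r_2$ and $\boldsymbol\lambda=(\mathbf r_1+\mathbf r_2)/2$. The λ-mode has $(l_\rho,l_\lambda)=(0,L)$, and the ρ-mode has $(L,0)$.

### 1) Heavy-quark dominance without truncation

Let $\mathcal B$ be the class of finite functions

$$F(r)=F_0+\int_0^\infty(1-e^{-tr^2})\,d\nu(t),\tag{1}$$

where ν is a nonzero positive measure on (0,∞). The class contains $r^\beta$ for 0<β<2. It contains $\sqrt{r^2+m^2}$, for which $d\nu=e^{-m^2t}t^{-3/2}dt/(2\sqrt\pi)$. It also contains

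$$-\frac{\mathrm{erf}(\tau r)}{r}=-\frac{2}{\sqrt\pi}\int_0^\tau e^{-u^2r^2}du .$$

It is closed under positive sums and Gaussian smearing. The smeared Coulomb and linear potentials of the RQM therefore belong to $\mathcal B$.

Consider the spin-independent rest-frame Hamiltonian

$$H_M=\sum_{i=1,2}\big[K(p_i)+U(r_i)\big]+V(\rho)+R_M,\qquad R_M=\sqrt{M^2+(\mathbf p_1+\mathbf p_2)^2}-M.\tag{2}$$

Here $K(p)=\sqrt{p^2+m^2}$, $U,V\in\mathcal B$, U is unbounded, and $R_\infty=0$. The operator is defined as a sum of quadratic forms and has a discrete spectrum. It is the $H^{mode}$ of LYWG when the momentum-dependent Coulomb factors are replaced by constants.

**Theorem 1.** *Fix L≥0 and consider all states with orbital angular momentum at least L.*

*(a) For M=∞, the lowest level is a single multiplet. It has angular momentum L, parity $(-1)^L$ and even $l_\rho$. For L≥1 and every a>0, its top member χ, with a suitable phase, satisfies*

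$$\langle\lambda_+^L\,g_a|\chi\rangle>\big|\langle(\rho_+/2)^L g_a|\chi\rangle\big|,\qquad g_a=e^{-a(r_1^2+r_2^2)},\tag{3}$$

*where $v_+=v_x+iv_y$. The two test functions are a pure λ-mode and a pure ρ-mode of equal norm.*

*(b) Let Δ>0 be the gap above this level. The lowest level of $H_M$ is a single multiplet with the same quantum numbers whenever $\langle\chi|R_M|\chi\rangle<\Delta$. This holds for all sufficiently large M.*

*(c) If instead V=0, M is finite and L is odd, the lowest level has odd $l_\rho$.*

The proof combines the positivity of angular Fourier coefficients, as in Ginibre's inequalities [13], with the Lieb–Mattis way of identifying a ground state [14].

*Proof.* Each multiplet under consideration has exactly one member with $L_z=L$, so it suffices to study that sector. In cylindrical coordinates, with $\xi_i=(r_{i\perp},z_i)$, write

$$\psi=\sum_{k\in\mathbb Z}\psi_k(\xi_1,\xi_2)\,e^{ik\phi_1+i(L-k)\phi_2}.$$

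Reality, positivity and absolute values will refer to the function $(k,\xi_1,\xi_2)\mapsto\psi_k(\xi_1,\xi_2)$.

*Step 1: positive kernels.* Define the contractions $Q_1(t)=e^{-tp_1^2}$, $Q_2(t)=e^{-tp_2^2}$ and $Q_3(t)=e^{-t\rho^2}$. Each is given by a Gaussian in a distance, and

$$e^{x\cos\phi}=\sum_nI_n(x)e^{in\phi},\qquad I_n(x)>0\quad(x>0).$$

Hence $Q_1$ and $Q_2$ preserve k and have strictly positive kernels in $\xi_1$ and $\xi_2$, respectively. The operator $Q_3$ preserves $\xi_1,\xi_2$ and is a strictly positive matrix in k.

By Eq. (1), the energy form of $H_\infty$ is

$$q(\psi)=\langle\psi|U(r_1)+U(r_2)+\text{const}|\psi\rangle+\sum_{i=1}^3\int\langle\psi|1-Q_i(t)|\psi\rangle\,d\nu_i(t).$$

Therefore $q(|\psi|)\le q(\psi)$. In particular, the absolute value of a ground state is a ground state.

*Step 2: strict positivity.* Choose a compact interval I⊂(0,∞) with $\nu_i(I)>0$ for all i. Put $N_i=\int_IQ_i\,d\nu_i$ and $N=N_1+N_2+N_3$. The form of $H_\infty+N$ has the same structure as q, with I removed from the integrals. It therefore does not increase under ψ→|ψ|. By the first Beurling–Deny criterion [15], this implies that $\mathcal R=(H_\infty+N+\gamma)^{-1}$ preserves positivity for large γ.

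If f≥0, then $\mathcal Rf>0$ almost everywhere on the support of f. Indeed, let f′ be the restriction of f to the set where $\mathcal Rf=0$. Then $0=\langle f'|\mathcal Rf\rangle\ge\langle f'|\mathcal Rf'\rangle$, which forces f′=0.

Now let χ≥0 be a ground state of energy E, and take γ>−E. Then

$$\chi=\mathcal R(N+E+\gamma)\chi\ge\mathcal RN_i\chi .$$

So the support of χ contains that of each $N_i\chi$. By iteration it contains that of $N_3N_2N_1\chi$, which is the whole space. Thus χ>0 almost everywhere.

*Step 3: uniqueness.* The Hamiltonian is real in this representation. For a real ground state ψ, each of |ψ|±ψ is either zero or a nonnegative ground state. By Step 2, ψ has one strict sign. Two such functions cannot be orthogonal, so χ is unique.

*Step 4: quantum numbers.* Exchange of the light quarks maps $\psi_k(\xi_1,\xi_2)$ to $\psi_{L-k}(\xi_2,\xi_1)$. This map and the reflection $(z_1,z_2)\to(-z_1,-z_2)$ preserve positivity, so both leave χ invariant. Hence $l_\rho$ is even. Parity is this reflection followed by a rotation through π about the z axis, so it equals $(-1)^L$.

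The function $\lambda_+^Lg_a$ has the nonnegative components $2^{-L}\binom Lk r_{1\perp}^kr_{2\perp}^{L-k}g_a$. Its overlap with χ is positive. By uniqueness χ is an eigenvector of $\mathbf L^2$, so its angular momentum is L. The components of $(\rho_+/2)^Lg_a$ differ only by the signs $(-1)^{L-k}$. This gives Eq. (3) and proves (a).

For (b), $R_M\ge0$ implies that the second eigenvalue of $H_M$ in the sector is at least E+Δ. The trial state χ gives an eigenvalue with its own quantum numbers that is at most $E+\langle R_M\rangle$. Finally, $R_M\le|\mathbf p_1|+|\mathbf p_2|$ and $R_M\to0$ pointwise, so $\langle R_M\rangle\to0$ by dominated convergence.

For (c), go to momentum space and replace $\mathbf p_2$ by $-\mathbf p_2$. Then $H_M$ takes the form of $H_\infty$, with (K,U,V) replaced by $(U,K,R_M)$. The proof of (a) used only that K is an unbounded member of $\mathcal B$, so it applies. Exchange in the new variables equals exchange times parity in the old ones. The original exchange eigenvalue is therefore $(-1)^L$. ∎

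Part (c) identifies the origin of HQD. The attraction between the light quarks puts the λ-mode lowest, while the recoil of the heavy quark favors the opposite order.

### 2) An explicit mass threshold

For the pure modes compared in Ref. [9], an explicit threshold follows in a simpler model.

**Theorem 2.** *Take nonrelativistic kinetic energies and the potential $\sigma\sum_{i<j}r_{ij}$, with σ>0. If $M\ge(\sqrt5-1)m$, the lowest energy in the (0,L) subspace is strictly below that in the (L,0) subspace, for every L≥1.*

*Proof.* Put ρ=x and λ=θy, where $\theta^2=(M+2m)/4M$. The hypothesis reads $\tfrac12<\theta\le(1+\sqrt5)/4$. The reduced radial Hamiltonian is

$$-(\partial_x^2+\partial_y^2)/m+\sigma w(x,y),$$

plus $L(L+1)/(my^2)$ for the λ-mode or $L(L+1)/(mx^2)$ for the ρ-mode. The angular average of $|\mathbf u+\mathbf v|$ is $v+u^2/(3v)$ for u≤v. Hence $w(x,y)=x+2\theta y+x^2/(6\theta y)$ for y>x.

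For x<y≤2θx,

$$w(y,x)-w(x,y)=(y-x)\Big[1-2\theta+\frac{x^2+xy+y^2}{6\theta xy}\Big]>(y-x)\Big[1-2\theta+\frac1{2\theta}\Big]\ge0 .$$

For y>2θx, one has $w(y,x)=2y+4\theta^2x^2/(3y)$. The y-derivative of the difference then exceeds 5/3−2θ>0. Thus w(y,x)>w(x,y) for all y>x.

Let u>0 be the ρ-mode ground state. Define u* to be the larger of u(x,y) and u(y,x) when y>x, and the smaller when y<x. This two-point rearrangement preserves the norm and the Dirichlet integral [16].

Use u* as a λ-mode trial state. In each mirror pair of points, the larger amplitude now sits where both w and the centrifugal term are smaller. Neither contribution increases, and one of them decreases unless u is symmetric.

A symmetric u is impossible. Subtracting its eigenvalue equation from the mirror equation would make w(y,x)−w(x,y) proportional to $x^{-2}-y^{-2}$, and these have different degrees of homogeneity. ∎

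### 3) Exact form of the spin-dependent matrices

Now take the full RQM, including its momentum-dependent factors. Define $\mathbf S=\mathbf s_1+\mathbf s_2$, $\mathbf s=\mathbf s_3$ and $\mathbf j=\mathbf L+\mathbf S$. A *radial operator* will mean one that acts only on functions of the lengths ρ and λ.

Following Ref. [6], the parts of $\mathbf r_{ij}\times\mathbf p_i$ containing $\mathbf l_\rho$ or $\mathbf l_\lambda$ are called two-body (2B). Those containing $\boldsymbol\rho\times\mathbf p_\lambda$ or $\boldsymbol\lambda\times\mathbf p_\rho$ are called three-body (3B).

**Theorem 3.** *(a) On the Σ_c λ-mode states of any L≥1,*

$$H=h+A_1\,\mathbf L\!\cdot\!\mathbf S+A_2\,\mathbf L\!\cdot\!\mathbf s+B\,T+C\,\mathbf S\!\cdot\!\mathbf s,\qquad T=3(\mathbf S\!\cdot\!\hat{\boldsymbol\lambda})(\mathbf s\!\cdot\!\hat{\boldsymbol\lambda})-\mathbf S\!\cdot\!\mathbf s.\tag{4}$$

*The five radial operators do not depend on j or J. The 2B and 3B terms separately have this form. The elements of H are*

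$$H_{jj}=h+\ell_jA_1+\langle\mathbf j\!\cdot\!\mathbf s\rangle\big[(1-g_S)A_2+g_SC+g_TB\big],\tag{5}$$

$$H_{L-1,L}=x_-\Big[C-A_2+\frac{L-2}{2L-1}B\Big],\qquad H_{L,L+1}=x_+\Big[C-A_2+\frac{L+3}{2L+3}B\Big].\tag{6}$$

*Here $\langle\mathbf j\cdot\mathbf s\rangle$ is j/2 for J=j+½ and −(j+1)/2 for J=j−½. The other coefficients are*

$$x_-=\frac{\sqrt{(L+1)(2L-1)}}{2L},\qquad x_+=\frac{\sqrt{L(2L+3)}}{2(L+1)},$$

| j | $\ell_j$ | $g_S$ | $g_T$ |
|---|---|---|---|
| L−1 | −L−1 | −1/L | 2(L+1)/[L(2L−1)] |
| L | −1 | 1/[L(L+1)] | 2/[L(L+1)] |
| L+1 | L | 1/(L+1) | −2L/[(L+1)(2L+3)] |

*(b) Between the $P_\lambda$ and $P_\rho$ states,*

$$H_{j\rho}=d\,\delta_{j1}+\beta_j\,(c'+t_jb'),\qquad(t_0,t_1,t_2)=(2,-1,\tfrac15).\tag{7}$$

*The radial operators d, c′ and b′ come from the spin-orbit, contact and tensor terms. For J=½, $(\beta_0,\beta_1)=(1/2,-1/\sqrt2)$. For J=3/2, $(\beta_1,\beta_2)=(1/\sqrt8,-\sqrt{5/8})$.*

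*(c) Only the tensor terms connect states with |ΔL|=2, and no term connects states with |ΔL|>2.*

Equation (4) and its angular algebra are familiar from quark–diquark models [17–19]. What is needed here is that it holds exactly for the three-quark Hamiltonian in the LYWG basis.

*Proof.* Every term of H is the scalar product of an orbital tensor and a spin tensor. The rank is 0 for the central and contact terms, 1 for the spin-orbit terms and 2 for the tensor terms. This gives (c).

By the Wigner–Eckart theorem, at fixed L each orbital tensor is a radial operator times a fixed angular tensor. On S=1 states, $\mathbf s_1$ and $\mathbf s_2$ project to $\mathbf S/2$. The light–light tensor term vanishes for $l_\rho=0$. This gives Eq. (4).

The projection theorem gives $g_S=(\ell_j+2)/[j(j+1)]$ for j>0, with $\ell_j=\langle\mathbf L\cdot\mathbf S\rangle$. The identity $(\mathbf S\cdot\mathbf s)^2=\tfrac12-\tfrac12\mathbf S\cdot\mathbf s$ then gives the off-diagonal elements $x_\pm$ of $\mathbf S\cdot\mathbf s$, with phases chosen to make them positive. Since $\mathbf j\cdot\mathbf s$ is diagonal, the off-diagonal elements of $\mathbf L\cdot\mathbf s$ are $-x_\pm$. Insert these results in the fixed-L identity

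$$T=\frac{2L(L+1)\,\mathbf S\!\cdot\!\mathbf s-3\{\mathbf L\!\cdot\!\mathbf S,\mathbf L\!\cdot\!\mathbf s\}}{(2L-1)(2L+3)}$$

to obtain Eqs. (5) and (6).

For (b), only terms linear in $\mathbf D=\mathbf s_1-\mathbf s_2$ connect S=0 to S=1. The spin-orbit terms reduce to $\mathbf D\cdot\mathbf L$, which conserves j. Take $|j=1\rangle=\mathbf D\cdot\mathbf L|\rho\rangle/\sqrt2$ in the angular and spin space.

The contact term reduces to $\mathbf D\cdot\mathbf s$. The vector $\mathbf D\cdot\mathbf s|\rho\rangle$ has total quark spin ½, so it is an eigenvector of $\mathbf S\cdot\mathbf s$ with eigenvalue −1. Its j=1 component is $\langle\mathbf L\cdot\mathbf s\rangle/\sqrt2$. These two facts fix the $\beta_j$.

Write this vector as a Cartesian matrix $Z_{ia}$, with orbital index i and light-spin index a. Using the angular average of four unit vectors, the tensor operator produces instead

$$\tfrac35(\mathbb 1\,\mathrm{tr}Z+Z^{\mathsf T})-\tfrac25Z .$$

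The trace, antisymmetric and symmetric traceless parts have j=0, 1 and 2. They are multiplied by 2, −1 and 1/5. ∎

### 4) Relations among the radial operators

For local interactions the radial operators are not independent. Let G be the smeared Coulomb potential and η=m/M. Superscripts v and s denote the color-magnetic and Thomas spin-orbit terms.

**Theorem 4.** *Without the momentum-dependent factors, and for arbitrary radial wave functions,*

$$B=\frac{A_2^v}{1+\eta}-\frac C2,\qquad b'=-\frac{c'}2,\qquad A_1^v=\frac{1+1/(4\eta)}{1+\eta}A_2^v,\qquad A_1^s=\frac{A_2^s}{4\eta^2}.\tag{8}$$

*The last two relations hold separately for the 2B and 3B parts. The 3B parts of $A_1^v$ and $A_2^v$ have strictly negative expectation values in every radial state.*

*Proof.* For the pair 13, the separation is $\mathbf r=\boldsymbol\lambda+\boldsymbol\rho/2$. The momenta are $\mathbf p_1=\mathbf p_\rho+\mathbf p_\lambda/2$ and $\mathbf p_3=-\mathbf p_\lambda$. The gluon-exchange terms [6] can be written as

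$$\frac{[\mathbf s_1\!\cdot\!\mathbf s\,\nabla^2-(\mathbf s_1\!\cdot\!\nabla)(\mathbf s\!\cdot\!\nabla)]G}{mM}+\Big(\frac{\mathbf s_1}{2m^2}+\frac{\mathbf s}{mM}\Big)\!\cdot\!(\nabla G\times\mathbf p_1)+\Big(\frac{\mathbf s}{2M^2}+\frac{\mathbf s_1}{mM}\Big)\!\cdot\!(\nabla G\times\mathbf p_\lambda).$$

Let W(ρ,λ) be the average of G over $\hat{\boldsymbol\rho}$, and let primes on W denote ∂/∂λ. Between $l_\rho=0$ states, $\nabla G\times\mathbf p_\lambda$ becomes $(W'/\lambda)\mathbf L$. The term $\nabla G\times\mathbf p_\rho$ averages to zero, since no axial vector can be built from $\boldsymbol\lambda$ alone. Adding the pair 23 gives

$$C=\frac{2(W''+2W'/\lambda)}{3mM},\qquad B=\frac{W'/\lambda-W''}{3mM},$$

$$A_2^v=\frac{(1+\eta)W'}{mM\lambda},\qquad A_1^v=\frac{[1+1/(4\eta)]W'}{mM\lambda}.$$

The spin-orbit term of the pair 12 vanishes between these states. The Thomas terms contain only the 1/(2m²) and 1/(2M²) pieces, which gives $A_1^s/A_2^s=1/(4\eta^2)$.

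With $f=r^{-1}dG/dr$, the function W′/λ is the angular average of

$$f+f\,\frac{\boldsymbol\rho\cdot\boldsymbol\lambda}{2\lambda^2}.$$

The first term is the 2B part and the second is the 3B part. By Eq. (1), f is strictly decreasing. It is therefore larger at negative $\boldsymbol\rho\cdot\boldsymbol\lambda$ than at the opposite value, so the second average is strictly negative.

Finally, the Cartesian form factor $\langle P_\lambda,i|e^{i\mathbf q\cdot\boldsymbol\lambda}e^{i\mathbf q\cdot\boldsymbol\rho/2}|P_\rho,k\rangle$ is a function of q times $\hat q_i\hat q_k$. The Fourier transform of the hyperfine term is proportional to

$$\mathbf s_1\!\cdot\!\mathbf s-\tfrac12\big[3(\mathbf s_1\!\cdot\!\hat{\mathbf q})(\mathbf s\!\cdot\!\hat{\mathbf q})-\mathbf s_1\!\cdot\!\mathbf s\big].$$

The average over $\hat{\mathbf q}$ is the one used in Theorem 3(b), so b′=−c′/2. ∎

## III. Results and discussion

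Lower-case letters $a_1,a_2,b,c$ denote matrix elements of the radial operators. In the numerical work, the λ-mode radial functions within one nL group are treated as equal.

### 1) Diagonal and off-diagonal matrix elements

Theorem 3 reveals four inconsistencies in the LYWG matrices.

**Relative sign.** Equation (6) contains the combination $C-A_2$. The contact and color-magnetic spin-orbit entries must therefore have opposite signs, in any phase convention, when c and $a_2^v$ are positive. In every λ–λ row of equal L in LYWG's Table II, they have the same sign.

**Missing diagonal term.** The 3B terms are taken to vanish on the diagonal [7]. Yet LYWG's off-diagonal entries give $|a_2^{3B}|\approx10$ MeV for 1P, and the same radial operator enters Eq. (5). Theorem 4 shows directly that its color-magnetic part cannot vanish for local interactions.

Both points can be checked against LYWG's own levels. By Eq. (5), the P-wave doublets with j=1 and j=2 are split by

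$$\Delta_1=\tfrac34(c+a_2)+\tfrac32b,\qquad\Delta_2=\tfrac54(c+a_2)-\tfrac12b .$$

Each entry of their Table II refers to one pair, so the corresponding coefficient has magnitude $2|\text{entry}|/x_\pm$. Table A1 shows the outcome. With the sign reversed and only the contact and 2B terms kept, all four published splittings are reproduced to about 1 MeV. With the printed sign, all four are negative.

**Tensor elements.** For P waves, Eq. (6) requires tensor-to-contact ratios of −b/c for J=½ and +4b/(5c) for J=3/2. The published 1P ratios are −0.90 and −1.00, which have the same sign. For 1F, the two ratios must be in the proportion 3:10. The published values are −3.6 and −3.7.

**Forbidden elements.** LYWG list nonzero spin-orbit elements between $P_\rho$ and $F_\lambda$ states, up to 2.05 MeV in size. These vanish identically by Theorem 3(c).

The same sign and tensor patterns occur in the Ω_c matrix elements of Ref. [6].

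### 2) Corrected matrices

I keep the LYWG basis, their contact integrals, the magnitudes of their λ–λ spin-orbit integrals, and their $P_\lambda$–$P_\rho$ spin-orbit elements. Each is averaged over the available rows of a group.

To apply Theorem 4, I freeze the momentum-dependent factors. The masses become energies $E_1$ and $E_3$, with $\eta=E_1/E_3=0.4$, corresponding to a momentum of 0.67 GeV. Each type of term also acquires a factor $\zeta^{2\epsilon}$, where $\zeta=mM/(E_1E_3)=0.29$. The exponents are $\epsilon_c=-0.168$, $\epsilon_t=0.025$ and $\epsilon_{so(v)}=-0.035$ [5]. Equation (8) becomes

$$b\simeq0.62\,a_2^v-0.31\,c,\qquad b'\simeq-0.31\,c',\qquad a_1\simeq1.16\,a_2^v+1.56\,a_2^s.\tag{9}$$

This step is an approximation, and it can be tested on the 2B terms. Equation (9) gives $a_1^{2B}=23.6$, 16.3 and 1.0 MeV for 1P, 2P and 1F. The span of LYWG's doublet centroids, divided by 2L+1, gives 23.7, 13.1 and 0.3 MeV. The differences are at most about 12% of the color-magnetic term.

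The omitted contribution to each λ-mode diagonal element is then

$$\delta H_{jj}=\ell_j\,a_1^{3B}+\langle\mathbf j\!\cdot\!\mathbf s\rangle\big[(1-g_S)\,a_2^{3B}+g_T\,b\big].\tag{10}$$

I neglect the tensor contribution already contained in the published levels, which is about 1 MeV or less [6,7].

The ρ-mode doublets also lack their 3B term. I estimate it with a Gaussian multiplied by $v_+$, where $\mathbf v=\boldsymbol\lambda$ or $\boldsymbol\rho/2$. Let $\sigma_r^2$ be the Gaussian variance of one component of $\mathbf r$, and let ω be the fraction of it contributed by $\mathbf v$.

Then $\mathbf v$ is $\omega\mathbf r$ plus an independent Gaussian variable. The pair 13 is thus in a P wave with probability ω and otherwise in an S wave. Write $f_P$ and $f_S$ for the corresponding averages of f. The 2B term is proportional to $\omega f_P+(1-\omega)f_S$. The complete term is proportional to $\langle f\,\mathbf r_\perp\!\cdot\mathbf v_\perp/v_\perp^2\rangle=f_P$.

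For $G=-\tfrac23\sum_k\alpha_k\,\mathrm{erf}(\tau_kr)/r$, the ratio of the complete term to the 2B term is

$$\kappa=\frac1{\omega+(1-\omega)f_S/f_P},\qquad\frac{f_S}{f_P}=\frac{3\sum_k\alpha_k(\mathrm{artanh}\,y_k-y_k)}{\sum_k\alpha_ky_k^3},\qquad y_k^{-2}=1+\frac1{2\sigma_r^2\tau_k^2}.\tag{11}$$

The parameters of Ref. [5] give $\alpha_k=(0.25,0.15,0.20)$ and $\tau_k^{-2}=(4.49,0.89,0.50)$ GeV⁻². The LYWG radii give $2\sigma_r^2\approx6.3$ GeV⁻² for both 1P modes, so $f_S/f_P\approx2.76$.

For the λ-mode, ω=0.71 and κ=0.66. LYWG's off-diagonal entries give 20.2/30.6=0.66, which independently confirms the relative size of the 3B term.

For the ρ-mode, ω=0.31 and κ=0.45. I multiply the $1P_\rho$ splitting by 0.45 at fixed centroid, and assume the same factor for $2P_\rho$.

Table A2 lists the inputs. Table A3 gives the matrices obtained from Eqs. (6), (7) and (9)–(11).

### 3) Mixing effect and decoupling

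The decoupling observed by LYWG has an exact origin. At M=∞, all terms containing $\mathbf s$ disappear. By Theorem 3 and parity, the Hamiltonian restricted to $l_\rho=0$ then commutes with $\mathbf L^2$ and $\mathbf j^2$. All λ-mode groups therefore decouple from one another, for every n and L. This argument does not cover their coupling to other modes.

At finite M, a coupling block of norm v between two groups separated by a gap g shifts each level by at most v²/g [21]. The 1P–2P couplings have v of about 30 MeV and g of about 300 MeV, which corresponds to 3 MeV. I therefore diagonalize each group separately.

Within a group, the corrected sign makes the three terms of Eq. (6) nearly cancel for $J^P=1/2^-$. The element between j=0 and j=1 falls in magnitude from 11.3 to about 2 MeV in 1P. In 2P it falls from 10.4 MeV to nearly zero. The j=0 weight of the lowest 1/2⁻ state drops from 0.42 to 0.04 in 1P, and from 0.28 to nearly zero in 2P.

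### 4) Fine structures

The resulting masses, in MeV, are compared with those of LYWG below.

| Group | $J^P$ | LYWG | This work |
|---|---|---|---|
| 1P | 1/2⁻ | 2759, 2782, 2835 | 2784, 2795, 2849 |
| | 3/2⁻ | 2798, 2818, 2886 | 2798, 2820, 2887 |
| | 5/2⁻ | 2863 | 2846 |
| 2P | 1/2⁻ | 3153, 3176, 3230 | 3167, 3183, 3239 |
| | 3/2⁻ | 3176, 3192, 3267 | 3176, 3192, 3266 |
| | 5/2⁻ | 3224 | 3213 |
| 1F | 3/2⁻ | 3296 | 3302 |
| | 5/2⁻ | 3296, 3304 | 3300, 3308 |
| | 7/2⁻ | 3295, 3307 | 3295, 3307 |
| | 9/2⁻ | 3307 | 3300 |

A 20% error in the restored terms would move the P-wave levels by up to about 5 MeV, and the F-wave levels by about 1.5 MeV. These are estimates within the LYWG basis. They are not proved bounds, and they exclude the model error.

The five λ-dominated levels now span 62 MeV in 1P and 46 MeV in 2P, instead of 104 and 71 MeV. The corrections to the P-wave 3/2⁻ levels nearly cancel.

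In the 1F group, the centroids of the j=2, 3 and 4 doublets change from 3299.7, 3302.4 and 3301.8 MeV to 3305.2, 3303.7 and 3297.7 MeV. They now decrease with j. This is the Thomas-precession inversion that Isgur discussed for heavy mesons [22]. The j=2 doublet remains above the j=4 doublet unless $|a_1^{3B}|$ is reduced by more than a factor of four. The narrowness of the 1F group thus reflects a change of sign of $a_1$ near L=3.

### 5) Assignment of the new Σ_c baryons

In the heavy-quark limit, the decay to Λ_cπ requires the pion's orbital angular momentum to equal j [23]. A negative-parity state therefore decays in this channel only through its even-j component. Table A3 lists these weights.

The Σ_c(3200)⁰ has mass 3186±6±15 MeV and width 133±18±46 MeV [1]. The corrected spectrum has an almost pure j=0 state, (3183)1/2⁻, at this mass. The (3176)3/2⁻ and (3192)3/2⁻ states share a j=2 component centered at 3185 MeV. The lowest 2P state decouples from Λ_cπ. The three candidates lie within about 17 MeV, far less than the measured width, so separating them calls for angular analysis or other decay channels.

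The two LHCb solutions for the Σ_c(2800)⁰ have masses of 2819 and 2848 MeV. They lie near the (2820)3/2⁻ and (2846)5/2⁻ states, respectively, although LHCb's best fits prefer other quantum numbers without establishing them.

The only 1P level near the Σ_c(2900)⁰ has an even-j weight of 0.01. This disfavors a 1P assignment in the present model and is consistent with the 2S assignment of LYWG.

## IV. Concluding remarks

The level ordering behind HQD has been proved for every L in the untruncated three-body problem with a sufficiently heavy quark. For pure modes with nonrelativistic kinematics and linear confinement, it holds as soon as M≥(√5−1)m.

Exact relations among the spin-dependent matrix elements show that the published Σ_c fine structure needs correction. The corrected spectrum has narrower P-wave groups, almost no mixing between its j=0 and j=1 states, and inverted 1F doublets.

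Two limits remain. First, Theorem 1 concerns local spin-independent forces, and I have not verified its finite-mass condition at the charm mass. Second, the revised masses rely on LYWG's radial integrals and on the approximations of Sec. III. They do not replace a large-basis calculation such as that of Ref. [4]. Theorem 3 provides exact checks for any such calculation.

## Appendix

**Table A1.** P-wave doublet splittings (MeV). The last three rows use LYWG's Table II with b=0. The J=½ row is used for Δ₁ and the J=3/2 row for Δ₂.

| | 1P, Δ₁ | 1P, Δ₂ | 2P, Δ₁ | 2P, Δ₂ |
|---|---|---|---|---|
| LYWG Table I | 32.4 | 46.8 | 24.5 | 38.0 |
| Contact + 2B, printed sign | −3.8 | −6.4 | −0.8 | −1.5 |
| Contact + 2B, corrected sign | 32.7 | 47.9 | 24.3 | 37.8 |
| Contact + 2B + 3B, corrected sign | 25.1 | 36.5 | 19.6 | 30.4 |

**Table A2.** Radial matrix elements (MeV). The last two rows follow from Eq. (9), and the others from LYWG's Table II.

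| | 1P | 2P | 1F |
|---|---|---|---|
| c | 17.9 | 15.1 | 1.88 |
| $a_2^{v,2B}$ | 30.6 | 22.4 | 7.29 |
| $a_2^{s,2B}$ | −7.58 | −6.15 | −4.76 |
| $a_2^{v,3B}$ | −10.4 | −6.67 | −1.54 |
| $a_2^{s,3B}$ | 0.75 | 0.55 | 0.26 |
| $a_2$ (total) | 13.4 | 10.1 | 1.25 |
| c′ | −15.1 | −11.1 | – |
| d | −26.7 | −28.1 | – |
| b | 7.0 | 5.1 | 2.98 |
| $a_1^{3B}$ | −10.9 | −6.9 | −1.38 |

**Table A3.** Corrected matrices and eigenvalues (MeV). The λ-mode basis states are labeled by j. Off-diagonal elements are listed in the order (12), (13), (23).

| Group, $J^P$ | Basis | Diagonal | Off-diagonal | Eigenvalues | Even-j weights |
|---|---|---|---|---|---|
| 1P, 1/2⁻ | 0, 1, ρ | 2794.9, 2786.7, 2846.2 | −1.8, −2.9, −12.7 | 2783.6, 2795.3, 2848.9 | 0.04, 0.96, 0.00 |
| 1P, 3/2⁻ | 1, 2, ρ | 2822.4, 2814.5, 2868.3 | 5.6, −33.7, 11.2 | 2798.0, 2820.3, 2886.9 | 0.29, 0.70, 0.01 |
| 1P, 5/2⁻ | 2 | 2845.9 | – | 2845.9 | 1 |
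| 2P, 1/2⁻ | 0, 1, ρ | 3183.3, 3172.2, 3233.8 | −0.1, −2.1, −17.8 | 3167.4, 3183.3, 3238.6 | 0.00, 1.00, 0.00 |
| 2P, 3/2⁻ | 1, 2, ρ | 3199.8, 3185.2, 3249.2 | 5.1, −33.2, 8.2 | 3175.7, 3192.3, 3266.2 | 0.45, 0.55, 0.00 |
| 2P, 5/2⁻ | 2 | 3213.0 | – | 3213.0 | 1 |
| 1F, 3/2⁻ | 2 | 3301.6 | – | 3301.6 | 1 |
| 1F, 5/2⁻ | 2, 3 | 3307.6, 3299.7 | 0.9 | 3299.6, 3307.7 | 0.01, 0.99 |
| 1F, 7/2⁻ | 3, 4 | 3306.8, 3294.8 | 1.7 | 3294.6, 3307.0 | 0.98, 0.02 |
| 1F, 9/2⁻ | 4 | 3300.0 | – | 3300.0 | 1 |
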